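\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{maincorollary}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dm}{\operatorname{Diff}^{1}_{m}(M)}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Generic universality below the tail entropy]{$C^1$ generic volume preserving diffeomorphisms are universal below their tail entropy}
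\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $C^1$-generic volume preserving diffeomorphism contains a copy of every aperiodic zero-dimensional system whose entropy is smaller than its tail entropy. The embedding is continuous off sets of uniformly small measure, and it preserves the simplex of invariant measures and the entropy structure. The entropy bound is optimal. This strengthens Catalan's theorem that such a diffeomorphism has no symbolic extension unless it is partially hyperbolic.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

A {\it system} $(X,T)$ is a homeomorphism of a compact metric space. We write $\M(T)$ for its simplex of invariant probability measures. A {\it symbolic extension} of $T$ is a subshift on finitely many symbols having $T$ as a topological factor. It is {\it principal} when the factor map preserves the entropy of each invariant measure.

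What can prevent the existence of a symbolic extension is entropy that shows up only at arbitrarily small scales. The simplest way to quantify it is the {\it tail entropy}
$$
h^*(T)=\lim_{\eps\to0}\,\sup_{x\in X}\,\htop\big(T,\{y:\ d(T^jx,T^jy)\le\eps\text{ for all }j\ge0\}\big).
$$
A much finer invariant is the {\it entropy structure} of Boyle and Downarowicz \cite{BD,D1}. This is an equivalence class of nondecreasing sequences of functions on $\M(T)$, which records how the entropy of each measure emerges as the scale decreases. It determines the tail entropy and decides whether symbolic extensions exist. The facts we need are recalled in Section \ref{s.embed}.

Systems with $h^*=0$ have principal symbolic extensions, by Boyle, Fiebig and Fiebig \cite{BFF}. Luo and Yang \cite{LY} have recently obtained symbolic extensions for all $C^{1,\alpha}$ maps. The situation is different in the $C^1$ category. Downarowicz and Newhouse \cite{DN} found that a generic area preserving diffeomorphism which is not Anosov has no symbolic extension, and Catalan and Tahzibi \cite{CT} treated symplectic diffeomorphisms.

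Let $M$ be a closed connected manifold of dimension $d\ge2$, and let $\dm$ be the space of $C^1$ diffeomorphisms preserving a smooth volume. Following \cite{C}, call $f$ {\it partially hyperbolic} if $TM$ has a dominated splitting each of whose bundles is uniformly contracted, uniformly expanded or one-dimensional. Catalan \cite{C} proved that a generic $f\in\dm$ which is not partially hyperbolic has no symbolic extension; see \cite{AACS} for homoclinic classes. Buzzi, Crovisier and Fisher \cite{BCF1} then computed the tail entropy of a generic $f\in\dm$ in terms of the Lyapunov exponents of periodic orbits. It is positive exactly when $f$ is not partially hyperbolic. When there is no dominated splitting at all, they showed that $h^*(f)=\htop(f)$ and that the order of accumulation of entropy is $\omega$.

These results exhibit one particular pattern of small scale entropy. Our purpose is to show that a generic diffeomorphism contains every pattern, up to the sharp bound on its size.

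\begin{definition}
An {\it almost embedding} of a system $(X,T)$ in $(M,f)$ is an injective Borel map $\varphi:X_0\to M$, defined on an invariant Borel set $X_0\subset X$, such that
\begin{itemize}
\item[-] $\varphi\circ T=f\circ\varphi$, and
\item[-] for each $\eps>0$ there is a compact set $C\subset X_0$ such that $\varphi|C$ is continuous and $\mu(C)\ge1-\eps$ for {\it all} $\mu\in\M(T)$.
\end{itemize}
\end{definition}

A system is {\it aperiodic} if it has no periodic points. We do not assume expansiveness.

\begin{mainthm}\label{t.main}
There is a residual set $\cR\subset\dm$ $(\dim M\ge2)$ such that, for every $f\in\cR$, every aperiodic zero-dimensional system $(X,T)$ with
$$\htop(T)<h^*(f)$$
almost embeds in $f$. The bound is optimal: for each $t>h^*(f)$ some aperiodic zero-dimensional system of entropy $t$ does not almost embed in $f$.
\end{mainthm}

The set $\cR$ does not depend on $(X,T)$. Because the set $C$ in the definition is the same for all measures, an almost embedding retains the whole entropy theory of $T$.

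\begin{mainprop}\label{p.inv}
Let $\varphi$ be an almost embedding of $(X,T)$ in a diffeomorphism $f$. Then $\varphi_*$ is an affine homeomorphism from $\M(T)$ onto a closed face of $\M(f)$, each $\mu\in\M(T)$ is isomorphic to $\varphi_*\mu$, and the entropy structure of $f$ restricted to this face is the entropy structure of $T$. In particular $h^*(T)\le h^*(f)$, and if $f$ has a symbolic extension then so does $T$.
\end{mainprop}

Catalan's dichotomy thus takes the following form.

\begin{mainthm}\label{t.dich}
Every $f\in\cR$ satisfies exactly one of the following.
\begin{itemize}
\item[1-] $f$ is partially hyperbolic and has a principal symbolic extension.
\item[2-] $h^*(f)>0$, and every aperiodic zero-dimensional system $T$ of finite entropy almost embeds in $f^n$ for all $n>\htop(T)/h^*(f)$. In this case $f$ has no symbolic extension.
\end{itemize}
\end{mainthm}

\begin{maincorollary}\label{c.face}
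Let $f\in\cR$. Let $0=h_0\le h_1\le\cdots$ be affine functions on a metrizable Choquet simplex $\mathcal K$, with upper semicontinuous differences and with $\sup_k\sup h_k<h^*(f)$. Then $\mathcal K$ is affinely homeomorphic to a closed face of $\M(f)$ on which the entropy structure of $f$ is $(h_k)$.
\end{maincorollary}

If a generic $f$ has no dominated splitting, for instance if $M$ is a surface and $f$ is not Anosov, then the hypothesis of Theorem \ref{t.main} reads $\htop(T)<\htop(f)$. This is the entropy condition in Krieger's embedding theorem for subshifts \cite{K}. Measurable and Borel versions of Krieger's theorem are known for many targets \cite{QS,Bu,CM}. A Borel embedding alone, however, carries no information about symbolic extensions, since full shifts are already universal in that sense.

\begin{remark}
Zero-dimensionality may be replaced by the existence of a basis of open sets whose boundaries are null for all invariant measures. Indeed, coding by finer and finer partitions with null boundaries almost embeds such an aperiodic system in an aperiodic zero-dimensional one of equal entropy, and almost embeddings can be composed. We do not know whether the word ``almost'' can be removed from Theorem \ref{t.main}, and we claim nothing when $\htop(T)=h^*(f)$.
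\end{remark}

The horseshoes used in \cite{DN,CT,C,BCF1} come from Newhouse's construction \cite{N}. They stay close to a {\it periodic} orbit, so they have no entropy at large scales. An ergodic measure of a general system has entropy at many scales at once. We therefore need to add small scale entropy along the orbits of a given {\it horseshoe}, while keeping the entropy which is already there. To reach the bound $h^*(f)$, this must be done up to the limit imposed by Ruelle's inequality. That is Proposition \ref{p.key}, the main new ingredient.

We borrow several ideas. Transitions that permute eigendirections go back to Bonatti, D\'iaz and Pujals \cite{BDP}. The amplification of small perturbations by passages near a saddle with homoclinic tangencies is used by Gonchenko, Turaev and Shilnikov \cite{GTS}. Lemma \ref{l.route} combines the factorization of permutations from switching networks \cite{Be} with the copy-and-erase device of reversible computation \cite{Ben}. The final passage to the limit follows the usual scheme of embedding theorems, as in \cite{K,Bu,CM}.

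Section \ref{s.pert} collects the perturbation tools and builds the horseshoes from which the construction starts. Proposition \ref{p.key} is proved in Section \ref{s.key}. The four results above are proved in Section \ref{s.embed}.

\section{Central horseshoes and some perturbation results}\label{s.pert}

All diffeomorphisms, perturbations and charts of $M$ are volume preserving. A {\it horseshoe} is a transitive, locally maximal, hyperbolic Cantor set; it is conjugate to a subshift of finite type. The {\it index} of a hyperbolic set is its stable dimension. If $\nu$ is an ergodic measure or a periodic orbit, and $\lambda_1\le\dots\le\lambda_{\dim E}$ are its Lyapunov exponents along an invariant bundle $E$, we put
$$
\Delta_E(\nu)=\min\Big\{\sum_{\lambda_i>0}\lambda_i,\ \sum_{\lambda_i<0}|\lambda_i|\Big\}.
$$

The diffeomorphisms $f$ in a residual set $\cR_0\subset\dm$ have the following properties.
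\begin{itemize}
\item[(G1)] $f$ is transitive. If $p,q$ are hyperbolic periodic points of equal index, then the transverse intersection points of $W^u(p)$ and $W^s(q)$ are dense in $M$ \cite{BC1,AC,R}. These are the invariant manifolds of the points, not of their orbits.
\item[(G2)] $h^*(f)=\sup\Delta_E(p)$, where $p$ ranges over the periodic orbits and $E$ over the bundles of the finest dominated splitting of $TM$, which may be trivial. Moreover, $h^*(f)=0$ if and only if $f$ is partially hyperbolic \cite[Theorem 4 and its corollaries]{BCF1}.
\end{itemize}
We obtain $\cR$ from $\cR_0$ by removing the boundaries of countably many open sets. These sets are named in the proofs of Propositions \ref{p.glue} and \ref{p.key}. Each is described by finitely many rational numbers and finitely many balls from a fixed countable basis of $M$. To show that $f\in\cR$ lies in one of these sets, it suffices to approximate $f$ by its elements.

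For the rest of this section and the next, fix $f\in\cR$ and a bundle $E$ of its finest dominated splitting, of dimension $d_E=s+u$ with $s,u\ge1$. Grouping the other bundles gives a dominated splitting
$$TM=E^-\oplus E\oplus E^+,$$
where $E^\pm$ may be zero. The same letters denote its continuation for $g$ near $f$. {\it All hyperbolic sets considered below have index $\dim E^-+s$.}

\begin{definition}
A compact invariant set $Y$ is {\it central} if $E^-$ is uniformly contracted on $Y$, $E^+$ is uniformly expanded on $Y$, and the corresponding strong manifolds satisfy $W^{ss}(y)\cap Y=W^{uu}(y)\cap Y=\{y\}$ for all $y\in Y$.

It is {\it $(c,\eta)$-good} if it is central and hyperbolic, and the exponents along $E$ of every ergodic measure $\nu$ on $Y$ satisfy
$$
\Delta_E(\nu)>c,\qquad \lambda_s-\lambda_1<\eta,\qquad \lambda_{s+u}-\lambda_{s+1}<\eta .
$$
\end{definition}

The next statement supplies good horseshoes.

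\begin{proposition}\label{p.glue}
Let $c,\eta>0$ be rational.
\begin{itemize}
\item[1-] Two disjoint $(c,\eta)$-good sets of $f$, each a periodic orbit or a horseshoe, are contained in a mixing $(c,\eta)$-good horseshoe.
\item[2-] If $f$ has a hyperbolic periodic orbit with $\Delta_E>c$, then it has a mixing $(c,\eta)$-good horseshoe.
\end{itemize}
\end{proposition}

We shall use four known results.

\begin{theorem}[Franks' lemma with linearization, {\cite[Theorem 3.1]{BCF2}}]\label{t.franks}
Let $X$ be a finite set. A small volume preserving change of $Dg$ at the points of $X$ is realized by a $C^1$ perturbation of comparable size which is supported in any given neighborhood of $X$, agrees with $g$ on $X$, and is affine near $X$ in given charts.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.4]{BCF2}}]\label{t.real}
Given $\eps>0$, the derivative of $f$ along any periodic orbit of sufficiently large period has a volume preserving $\eps$-perturbation whose eigenvalues at the period are real with distinct moduli.
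\end{theorem}

\begin{theorem}[Bochi and Viana, {\cite[Sections 3 and 7]{BV}}]\label{t.bv}
Given a dimension and $C,\eps>0$, there is $m_0$ with the following property. Let $A=A_{m_0}\cdots A_1$ with $\|A_i^{\pm1}\|\le C$, and let $F_1\oplus F_2$ be a nontrivial splitting of the initial space such that
\begin{equation}\label{e.nondom}
\|A|F_1\|\,\|(A|F_2)^{-1}\|\ge1/2.
\end{equation}
Then there are $\eps$-perturbations of the $A_i$, with the same determinants, whose product sends some nonzero vector of $F_2$ into $A(F_1)$.
\end{theorem}

\begin{theorem}[Bonatti and Crovisier, \cite{BC2}]\label{t.center}
A central set $Y$ of $g$ lies in the interior of a $C^1$ submanifold $S$ which is tangent to $E$ along $Y$ and is locally invariant, that is, $g(S)\cap S$ is a neighborhood of $Y$ in $S$.
\end{theorem}

\begin{lemma}\label{l.open}
If $Y$ is central (resp.\ $(c,\eta)$-good) for $g$, then so is every compact set in a small neighborhood of $Y$ which is invariant under a diffeomorphism close to $g$.
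\end{lemma}

\begin{proof}
Uniform contraction and expansion persist. Two distinct points on one strong leaf can be iterated until their distance in the leaf lies in a fixed compact interval of small positive numbers. Local strong manifolds vary continuously, so a limit of such pairs would contradict the centrality of $Y$.

On a hyperbolic set, consider the stable part and the unstable part of $E$. Along each of them, the integral of the sum of the exponents is continuous as a function of the diffeomorphism and the measure. The integral of the largest exponent is upper semicontinuous, and that of the smallest is lower semicontinuous. This gives the remaining conditions.
\end{proof}

\begin{lemma}\label{l.position}
Let $Y$ be a totally disconnected central set of $g$. Let $p,q\in Y$ be hyperbolic periodic points near which the return maps are linear in some charts, and let $z\in W^u(p)\cap W^s(q)\setminus Y$ be a transverse intersection. An arbitrarily small perturbation supported near $z$ produces a transverse intersection $z'$ near $z$ such that the union of $Y$ and the orbit of $z'$ is central.
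\end{lemma}

\begin{proof}
In the linear chart, $W^u_{loc}(p)$ is a closed disc in $\R^u\times E^+(p)$, and its strong unstable leaves are parallel to $E^+(p)$. The projection to $\R^u$ extends to a submersion $\mathrm{pr}:W^u(p)\to\R^u$ which semiconjugates the return map to a linear expansion $A$. By centrality, $\mathrm{pr}$ is injective on $Y\cap W^u_{loc}(p)$. The image $\Sigma$ of this set is compact and totally disconnected, hence nowhere dense.

So there are points $z'\in W^u(p)$ arbitrarily close to $z$ with $\mathrm{pr}(z')\notin\bigcup_nA^n\Sigma$. The strong unstable leaf of $z'$ misses $Y$. It also misses the other iterates of $z'$, because $\mathrm{pr}(z')\ne0$. Choose $z''\in W^s(q)$ near $z$ in the symmetric way, and compose $g$ with a local perturbation of the identity sending $z'$ to $z''$. The new orbit has the past of $z'$ and the future of $z''$. Strong connections are decided by the behavior of orbits near $Y$, where nothing has changed, so there are none.
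\end{proof}

The next lemma is the only place where we use that $E$ admits no dominated splitting. A matrix is {\it monomial} if it permutes the coordinate axes.

\begin{lemma}\label{l.loops}
Let $K$ be a central horseshoe of $f$, let $\mathcal O\subset K$ be an infinite set of periodic points, and let $V\subset M$ be open and nonempty. Consider finitely many permutations $\chi_j$ of $\{1,\dots,d_E\}$, each the identity or a transposition $(i\ \,i+1)$.

Then there are $g$ arbitrarily close to $f$, the continuation $p$ of a point of $\mathcal O$, of period $\pi$, and distinct homoclinic orbits $\Gamma_j$ of $p$, meeting $V$ and disjoint from $K(g)$, such that:
\begin{itemize}
\item[(a)] in a chart $(x^-,x,x^+)$ adapted to $E^-\oplus E\oplus E^+$ at $p$, the map $g^\pi$ is linear, equal to $D^-\oplus D\oplus D^+$, where $D$ is diagonal with entries of strictly increasing moduli;
\item[(b)] $K(g)\cup\bigcup_j\Gamma_j$ is central;
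\item[(c)] if $a\in\Gamma_j\cap W^u_{loc}(p)$ and $b\in\Gamma_j\cap W^s_{loc}(p)$ are close to $p$, then the iterate of $g$ sending $a$ to $b$ is affine near $a$. Its linear part is $\Pi^-\oplus\Pi\oplus\Pi^+$, where $\Pi$ is monomial and sends the axis $i$ to the axis $\chi_j(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eps>0$ and take $m_0$ from Theorem \ref{t.bv}. Uniform domination passes to limits \cite[Appendix B]{BDV}. Hence there is $\eps_0>0$ such that, for $g$ near $f$, any nontrivial invariant splitting of $E$ over an $\eps_0$-dense orbit satisfies \eqref{e.nondom} at some point, with $A=Dg^{m_0}$. Decrease $\eps_0$ so that such an orbit meets $V$ and is not contained in $K(g)$.

Take $p\in\mathcal O$ of large period, and make its eigenvalues real with distinct moduli by Theorems \ref{t.real} and \ref{t.franks}. After a further perturbation, (G1) gives as many $\eps_0$-dense transverse homoclinic orbits $\Gamma_j$ as we need. They persist when we linearize near the orbit of $p$, which gives (a). Applying Lemma \ref{l.position} to each of them gives (b). So far the perturbation is arbitrarily small. The remaining changes use Theorem \ref{t.franks} at finitely many points of each $\Gamma=\Gamma_j$, and do not affect (a) or (b).

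Let $e_1,\dots,e_{d_E}$ be the coordinate vectors of $E(p)$. On the backward tail of $\Gamma$, the bundles $E^+$ and $E\oplus E^+$ are constant in the chart. Intersect $E$ with $\operatorname{span}(e_i,\dots,e_{d_E})\oplus E^+$ there, and extend by invariance. This gives a complete flag $\mathcal U_1\supset\dots\supset\mathcal U_{d_E}$ of $E$ along $\Gamma$. In the same way, the spaces $E^-\oplus\operatorname{span}(e_1,\dots,e_i)$ on the forward tail give a flag $\mathcal S_1\subset\dots\subset\mathcal S_{d_E}$. As for any two flags, there are a basis $(v_l)$ and a permutation $\chi$ with
$$
\mathcal U_i=\operatorname{span}\{v_l:\ l\ge i\},\qquad \mathcal S_i=\operatorname{span}\{v_l:\ \chi(l)\le i\}.
$$
Moreover, $\mathcal S_i\cap\mathcal U_{i+1}=0$ if and only if $\chi$ preserves $\{1,\dots,i\}$.

We now arrange that $\chi=\chi_j$ by changing the derivative only along $E$. The identity corresponds to general position, which needs an arbitrarily small change. Suppose $\chi_j=(i\ \,i+1)$. If $\mathcal S_i\cap\mathcal U_{i+1}=0$, apply Theorem \ref{t.bv} with $F_1=\mathcal S_i$ and $F_2=\mathcal U_{i+1}$. After this $\eps$-perturbation, $\mathcal S_i\cap\mathcal U_{i+1}\ne0$. Up to an arbitrarily small change, the flag $\mathcal S$ is then generated by an ordered basis whose $i$-th vector lies in $\mathcal U_{i+1}$. On the vector space of such tuples of vectors, each condition $\mathcal S_l\cap\mathcal U_{l+1}=0$ with $l\ne i$ is the nonvanishing of a nonzero polynomial. One more arbitrarily small change therefore gives $\chi=\chi_j$.

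Under backward iteration, the splitting $E^-\oplus\R v_1\oplus\dots\oplus\R v_{d_E}\oplus E^+$ converges to the coordinate splitting, with $\R v_l\to\R e_l$. Under forward iteration it also converges to it, with $\R v_l\to\R e_{\chi(l)}$. An arbitrarily small change at one distant point of each tail makes the splittings agree exactly. Linearizing along the finite piece of $\Gamma$ in between gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.glue}]
1- Each of the two sets is the maximal invariant set in the closure of a finite union of basic balls. The existence of a mixing $(c,\eta)$-good horseshoe containing these two maximal invariant sets is an open condition. So it is enough to obtain it by perturbation.

Choose periodic points $p_1,p_2$ in the two sets. By (G1) there are transverse connections from $p_1$ to $p_2$, from $p_2$ to $p_1$, and from $p_2$ to $f(p_1)$. Linearize near the two periodic orbits, and apply Lemma \ref{l.position} to each connecting orbit. The union of the two sets and these orbits is hyperbolic and central. It carries no new ergodic measures, so it is $(c,\eta)$-good. It is a chain transitive subshift, and the last two connections show that the lengths of its periodic pseudo-orbits have greatest common divisor one. Its approximations of finite type are thus mixing. By shadowing they are realized by horseshoes in arbitrarily small neighborhoods of the union, and Lemma \ref{l.open} applies.

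2- By (G1), the given orbit is accumulated in measure by other periodic orbits in a horseshoe containing it. Periodic orbits are central. So item 1, with a large value of $\eta$, gives a central horseshoe $K$ on which $\Delta_E>c$.

Apply Lemma \ref{l.loops} with permutations which preserve $\{1,\dots,s\}$ and whose product is $(1\ \cdots\ s)(s+1\ \cdots\ s+u)$. By (c) the orbits $\Gamma_j$ are transverse. For large $n$ there is a hyperbolic periodic orbit which follows them in order, with $n$ turns near $p$ between consecutive ones. Its return matrix along $E$ is monomial with these two cycles, so $\lambda_1=\lambda_s$ and $\lambda_{s+1}=\lambda_{s+u}$. Its value of $\Delta_E$ tends to $\Delta_E(p)>c$ as $n\to\infty$. Having two distinct $(c,\eta)$-good periodic orbits is an open condition, so $f$ has two such orbits. Item 1 finishes the proof.
\end{proof}

\section{Hiding entropy along a horseshoe}\label{s.key}

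We write $\sigma$ for shift maps and $[w]$ for the cylinder of sequences with symbol $w$ at position $0$. In the following statement, $a$ is the entropy that is already present and $b$ is the entropy to be added. It is important that $\eta'$ may be much smaller than $\eta$, since this allows us to apply the result repeatedly.

\begin{proposition}\label{p.key}
For all rational $c>\delta>0$ there is a rational $\eta=\eta(c,\delta)>0$ with the following property. Let $K$ be a central horseshoe of $f$, let $W$ be a finite set with $|W|\ge2$, and let $\iota:W^\Z\to K$ be a continuous injection with $\iota\circ\sigma=f^\ell\circ\iota$. Put $\Lambda=\bigcup_jf^j\iota(W^\Z)$ and $a=\frac1\ell\log|W|$. Assume that
\begin{itemize}
\item[-] there are $\alpha,\beta$ with $s\alpha>c$ and $u\beta>c$ such that, for all ergodic measures on $\Lambda$, the negative exponents along $E$ differ from $-\alpha$, and the positive ones from $\beta$, by less than $\eta$;
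\item[-] $b>0$ and $a+b<c-\delta$.
\end{itemize}
Let $U_w$ be a neighborhood of $\iota([w])$ for each $w\in W$, let $V\subset M$ be open and nonempty, and let $\eta'>0$.

Then there are an integer $\hat n$, a set $F\subset\{0,\dots,\lfloor\hat n/\ell\rfloor-1\}$ with $\ell|F|\ge(1-\delta)\hat n$, a finite set $H$ with $|H|\ge e^{b\hat n}$, and a continuous injection $\kappa$ of $\Omega=(W^F\times H)^\Z$ in $M$ with $\kappa\circ\sigma=f^{\hat n}\circ\kappa$, such that:
\begin{itemize}
\item[1-] the sets $f^j\kappa(\Omega)$, $0\le j<\hat n$, are pairwise disjoint, and their union $K'$ is a $(c-\delta,\eta')$-good horseshoe;
\item[2-] if $\omega_0=((w_i)_{i\in F},h)$, then $f^{i\ell}\kappa(\omega)\in U_{w_i}$ for all $i\in F$;
\item[3-] every orbit of $K'$ meets $V$.
\end{itemize}
\end{proposition}

The orbits of $K'$ will alternate between long segments following $\Lambda$ and short excursions along the homoclinic orbits of Lemma \ref{l.loops}. An excursion has to carry the end point of each segment to the starting point of the next one. These points cluster on a large number of scales, and we can afford only a bounded number of homoclinic passages. The following technical lemma rearranges all scales simultaneously. In it, $|\cdot|$ is the maximum norm.

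Let $\Omega$ be a set with a base point $\omega^*$ and finer and finer finite partitions $\cP_0,\cP_1,\dots$ which separate points. A map $P:\Omega\to\R^{d_E}$ is {\it $(\tau,\gamma)$-layered} if $P(\omega^*)=0$ and
$$
e^{-(i+1-\gamma)\tau}\le|P(\omega)-P(\omega')|\le e^{-(i+\gamma)\tau}
$$
whenever $\cP_i$ is the first partition separating $\omega$ from $\omega'$.

\begin{lemma}\label{l.route}
Given $\gamma\in(0,1/2)$, there are $N\ge1$, $\gamma'\in(0,\gamma/4)$ and, for each large $\tau$, positive diagonal matrices $G_1,\dots,G_N$ with $\|G_j^{\pm1}\|\le e^\tau$, such that the following holds.

Let $P,Q$ be $(\tau,\gamma)$-layered and let $I\ge0$. For each $C\in\cP_I$ choose $\omega_C\in C$ and $Z_C\in SL(d_E,\R)$ with $\|Z_C^{\pm1}\|\le e^{\gamma'\tau}$. Then there are smooth volume preserving isotopies $(\theta^t_j)_{t\in[0,1]}$ of $\R^{d_E}$, $1\le j\le N$, starting at the identity and supported in the unit ball, such that
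$$
|\partial_t\theta_j^t|\le1,\qquad\|G_j\,D\theta^t_j\,G_j^{-1}-\Id\|\le\eps(\tau),
$$
and $\Theta=\theta^1_N\circ\dots\circ\theta^1_1$ satisfies
\begin{equation}\label{e.route}
\Theta(P(\omega_C)+v)=Q(\omega_C)+Z_Cv\qquad\text{for }|v|\le e^{-(I+1+\gamma/2)\tau}.
\end{equation}
Here $\eps(\tau)\to0$ as $\tau\to\infty$, independently of $\Omega$, $P$, $Q$, $I$ and the $Z_C$.
\end{lemma}

\begin{proof}
Put $J=\lceil100/\gamma\rceil$, $k=\lfloor e^{\tau/(J+10)}\rfloor$ and $u_i=e^{-(i+1)\tau}$. For large $\tau$,
$$
k^{J+10}\le e^\tau,\qquad 4e^{(1-\gamma)\tau}\le k^J,\qquad k^{20}\le e^{\gamma\tau/2}.
$$
The atoms of $\cP_0,\dots,\cP_I$ form a tree with root $\Omega$. Choose a point $\omega_C$ in each atom of level less than $I$ as well, and use $\omega^*$ for the root. A {\it state} assigns to each atom $C$ a vector $x(C)$ with $|x(C)|\le k^J$. The {\it position} of an atom $C$ of level $i$ with parent $C^-$ is
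$$z(C)=z(C^-)+u_i\,x(C),$$
the root having position $0$. The positions $P(\omega_C)$ define a state in which $|x(C)|\le k^J/4$ and the vectors of siblings are $e^{\gamma\tau}$-separated. So do the positions $Q(\omega_C)$.

\step{Moves.}
Let $l=(l_j)$ with $k^{-3}\le l_j\le k^{J+1}$. A change of state $x\to x'$ is a {\it move of shape $l$} if for each parent there are pairwise disjoint translates of the box $\prod_j[-l_j,l_j]$ such that, for each child $C$:
\begin{itemize}
\item[-] $x(C)$ lies in one of these boxes shrunk by the factor $1/8$ about its center;
\item[-] $x'(C)-x(C)$ depends only on that box, and its $j$-th coordinate is at most $4l_j/k$ in absolute value.
\end{itemize}
We discard boxes containing no $x(C)$.

Each move is realized by one isotopy, with $G=\operatorname{diag}(1/l_j)$. Indeed, since $d_E\ge2$, a constant vector field on $[-\frac12,\frac12]^{d_E}$ extends, linearly in its value, to a smooth divergence free field compactly supported in $(-1,1)^{d_E}$. Send each box of level $i$ into space by $y\mapsto z(C^-)+u_iy$, and put on it the rescaled field that produces the required displacement. Let $\phi_i^t$ be the flow of the fields of level $i$. Then $GD\phi_i^tG^{-1}=\Id+O(1/k)$, and $\phi_i^t$ is a translation on each box shrunk by the factor $1/4$.

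The boxes of the children of an atom $C$ of level $i$ lie within $3k^{J+1}u_{i+1}\le3k^{-9}u_i$ of $z(C)$. They are thus inside the region where $\phi^t_i$ is a translation. By induction, all boxes of one level are disjoint, and they are nested in the translation regions of the previous levels. Put
$$\theta^t=\phi_0^t\circ\phi_1^t\circ\dots\circ\phi_I^t.$$
At each point at most one of these factors has derivative different from the identity. Hence $GD\theta^tG^{-1}=\Id+O(1/k)$, whatever the value of $I$. The speed is $O(k^J\sum_iu_i)\le1$ and the support is in the unit ball. For $C\in\cP_I$, the map $\theta^1$ translates the ball of radius $k^{-20}u_I$ about the old position of $C$ to the ball about its new position.

\step{Joining the two states.}
Rounding all the $x(C)$ to integer vectors is a move of shape $(k,\dots,k)$, and so is its reverse. We may therefore assume that both states take values in a fixed cube of $\Z^{d_E}$ with $k^J$ points on each side. Writing coordinates in base $k$, counted from a corner, identifies this cube with $\{0,\dots,k-1\}^{Jd_E}$. For each parent choose a permutation of the cube which takes the initial vectors of its children to the final ones.

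Every permutation of a product $A\times B$ of finite sets is a composition of three, changing only the $A$, the $B$ and the $A$ coordinate respectively. To see this, view it as an $|A|$-regular bipartite multigraph on two copies of $B$, and color the edges properly by $A$ using K\"onig's theorem. By induction, each of our permutations is a composition of $2Jd_E-1$ permutations that change a single digit. The order in which the digits are treated does not depend on the permutation.

Consider such a factor. It replaces the digit $y$ of weight $k^h$ in coordinate $i$ by $y'$, where $y\mapsto y'$ is a bijection for each value of the other digits. Fix another coordinate $i'$, and perform the following additions in order:
$$
\begin{array}{l|ccccccc}
\text{step}&1&2&3&4&5&6&7\\ \hline
\text{coordinate}&i'&i&i&i'&i&i&i'\\
\text{amount}&y/k^2&-yk^h&y'/k^2&(y'-y)/k^2&-y'/k^2&y'k^h&-y'/k^2
\end{array}
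$$
Throughout, the vectors lie in $k^{-2}\Z^{d_E}$ and their fractional parts lie in $[0,1/k)$.

In steps 2 and 6, the amount can be read from the fractional part of coordinate $i'$. So it is constant on lines parallel to the axis $i$. These steps are moves with $l_i=k^{J+1}$ and all other $l_j=k^{-3}$, using one box for each line.

In the other steps, use boxes centered at the points, with $l_j=1/4$ in the direction of motion and $l_j=k^{-3}$ otherwise. If the boxes of two siblings meet, the two vectors have the same integer parts, and the same fractional parts off the direction of motion. In steps 1 and 7 the integer parts determine the child. In steps 3, 4 and 5 we know the other digits and one of $y,y'$, which again determines the child. Thus all seven steps are moves.

\step{The linear parts.}
The atoms $C\in\cP_I$ are now at the positions $Q(\omega_C)$, which are $e^{\gamma\tau}u_I$-separated. By Gaussian elimination with pivoting, $Z_C$ is a product of boundedly many shears $x_i\mapsto x_i+tx_j$ with $|t|\le e^{O(\gamma'\tau)}$. Allowing $t=0$, we may assume that the sequence of pairs $(i,j)$ is fixed. Choose $\gamma'$ so small that all these shears and all their partial products have norm at most $k$.

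To realize such a shear, use the box centered at $Q(\omega_C)$ with half-side $u_I$ in direction $i$ and $k^{-2}u_I$ in the others. When the box is rescaled to a cube, the shear is generated by a linear field of size at most $1/k$, which we cut off among divergence free fields. This gives one more isotopy, for which $G$ has entry $1$ in place $i$ and $k^2$ elsewhere. The images of the ball of radius $k^{-20}u_I$ stay in the region where the field is linear.

Since $e^{-\gamma\tau/2}\le k^{-20}$, we obtain \eqref{e.route}. The number of isotopies depends only on $\gamma$ and $d_E$, and the matrices $G_j$ depend only on these and on $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
We may assume that $b,\eta'$ are rational and that $V$ and the $U_w$ are finite unions of basic balls. By Lemma \ref{l.open} and structural stability, the conclusion is an open condition on the diffeomorphism. It involves only $c,\delta,b,\eta',\ell,|W|$, the sets $U_w,V$ and the dimensions of the bundles, so there are countably many such conditions. It is therefore enough to establish the conclusion for diffeomorphisms arbitrarily close to $f$.

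\step{Step 1: constants and reduction to a center manifold.}
Let $L=1+\log\max(\|Df\|,\|Df^{-1}\|)$, so that $\alpha,\beta\in[c/d,L]$. Terms $O(\gamma)$ will have constants depending only on $c,L,d$. Choose $\gamma$ small in terms of $c,\delta,L,d$. Take $N$ and a rational $\gamma'$ from Lemma \ref{l.route}. Choose an integer $r_0\ge1/\gamma$, large in terms of all these numbers, and put
$$
r_1=r_0\lceil2/\gamma\rceil^2,\qquad\eta=\frac{\gamma'}{10\,r_1}.
$$

Fix a list of permutations of $\{1,\dots,d_E\}$ which contains all of them, begins and ends with the identity, and in which consecutive terms differ by left multiplication by some $(i\ \,i+1)$. Write $N+1$ copies of it one after the other, and call them {\it blocks}. Denote the full list by $\varpi_0,\dots,\varpi_{N'}$. Apply Lemma \ref{l.loops} with $\chi_j=\varpi_j\varpi_{j-1}^{-1}$, taking for $\mathcal O$ the periodic points of $\iota(W^\Z)$. We get $g$ arbitrarily close to $f$. We keep the names $K,\iota,\Lambda$ for the continuations. They still satisfy the hypotheses, by the semicontinuity used in Lemma \ref{l.open}. We shall construct diffeomorphisms $g_n\to g$ satisfying the conclusion for large $n$. Terms $O(1)$ may depend on $g$, but not on $n$.

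Let $S$ be the manifold given by Theorem \ref{t.center} for $Y=K\cup\bigcup_j\Gamma_j$. Near $p$ it is a graph over the coordinate $x=(x^s,x^u)\in\R^s\times\R^u$, which we use as a chart of $S$. In this chart $g^\pi=D$. Choose points
$$a_j\in\{0\}\times\R^u,\qquad b_j\in\R^s\times\{0\}$$
of $\Gamma_j$ close to $p$. The transition between them is $a_j+v\mapsto b_j+\Pi_jv$, with $\Pi_j$ monomial. Fix small disjoint closed balls $O_j\subset M$ centered at $a_j$, with $O_j\cap Y=\{a_j\}$. All orbits considered below lie in $S$ and converge to $Y$ as $n\to\infty$, so local invariance applies to them.

Let $\lambda_1,\dots,\lambda_{d_E}$ be the exponents of $p$ along $E$, let $\bar\lambda$ be their mean, and put
$$
\tilde\alpha=(1-\gamma)\alpha-\gamma\bar\lambda,\qquad\tilde\beta=(1-\gamma)\beta+\gamma\bar\lambda.
$$
By Dirichlet's box principle there are integers $r\in[r_0,r_1]$, $A$ and $B$ with $|r\tilde\alpha-A|\le\gamma/2$ and $|r\tilde\beta-B|\le\gamma/2$. Given $n$, let $n'=(1-\gamma)n+O(1)$ be a multiple of $\ell\pi$, and put
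$$
\tau=n/r,\qquad R_0=(3L-\bar\lambda)\gamma n,\qquad R_1=3L\gamma n .
$$
Then $R_0,R_1\ge2L\gamma n\ge2\tau$, and
\begin{equation}\label{e.rates}
\begin{gathered}
\alpha n'+R_0-R_1=\tilde\alpha n+O(1),\qquad\beta n'+R_1-R_0=\tilde\beta n+O(1),\\
10\eta n\le\gamma'\tau.
\end{gathered}
\end{equation}

\step{Step 2: the timetable of an excursion.}
An excursion consists of stays near the orbit of $p$, of lengths $t_0,\dots,t_{N'}\in\pi\N$, separated by the transitions along $\Gamma_1,\dots,\Gamma_{N'}$. During the stay $j$, the original axis $i$ occupies the axis $\varpi_j(i)$ and is multiplied by $\pm\exp(t_j\lambda_{\varpi_j(i)})$.

For a permutation $\varpi$ write $\lambda^\varpi=(\lambda_{\varpi(i)}-\bar\lambda)_i$. These vectors have sum zero, and a common Euclidean norm $\varrho\ge c/2d$. The permutation group acts irreducibly on the hyperplane $\{\sum_iv_i=0\}$. Hence every $v$ in this hyperplane can be written as
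$$
v=\sum_\varpi c_\varpi\lambda^\varpi,\qquad c_\varpi=\frac{(d_E-1)\langle v,\lambda^\varpi\rangle}{d_E!\,\varrho^2},\qquad\sum_\varpi c_\varpi=0 .
$$
Let $G_1,\dots,G_N$ be given by Lemma \ref{l.route}, and let $G_0=G_{N+1}=\Id$. For the block $j\in\{1,\dots,N+1\}$, let $v$ be the projection of $\log G_j-\log G_{j-1}$ on the hyperplane. Give the stays of this block that have permutation $\varpi$ the total time
$$\frac{\gamma n}{(N+1)\,d_E!}+c_\varpi,$$
shared equally and rounded to multiples of $\pi$. We have $|c_\varpi|\le C(c,d)\,n/r$. So for $r_0$ large the first term is at least twice $|c_\varpi|$, and all the $t_j$ tend to infinity with $n$.

The excursion lasts $n''=\gamma n+O(1)$ iterates. The product $\mathcal L_j$ of the linear parts up to the end of the block $j$ equals $G_j$, multiplied by a scalar and, on the left, by a monomial matrix which is bounded together with its inverse. In particular
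\begin{equation}\label{e.total}
\mathcal L_{N+1}=e^{R_1-R_0}Z_0,\qquad Z_0\text{ diagonal},\quad\|Z_0^{\pm1}\|=O(1).
\end{equation}
All partial products have norm $O(e^{L\gamma n})$. Finally, put
$$\zeta_*=D^{-t_0/\pi}a_1\in\R^u,\qquad \xi_*=D^{t_{N'}/\pi}b_{N'}\in\R^s.$$

\step{Step 3: segments following $\Lambda$.}
For $0\le i<n'/\ell$ put
$$
j^+(i)=\frac{\beta i\ell-R_0}{\tau},\qquad j^-(i)=\frac{\alpha(n'-i\ell)-R_1}{\tau}.
$$
Let $F$ be the set of $i$ for which both numbers are nonnegative and have fractional part in $[3\gamma,1-3\gamma]$. Then $\ell|F|\ge(1-O(\gamma))n$. By \eqref{e.rates}, $j^+(i)<B$ and $j^-(i)<A$.

Complete each $w\in W^F$ to a sequence $\hat w\in W^\Z$ by using the symbols of $\iota^{-1}(p)$ outside $F$. The points $\iota(\hat w)$ and $g^{n'}\iota(\hat w)$ tend to $p$ as $n\to\infty$. Since $K$ is hyperbolic for $g|S$, the usual boundary value problem can be solved. Namely, for small $\xi\in\R^s$ and $\zeta\in\R^u$ there is a unique orbit segment of length $n'$ in $S$, close to that of $\iota(\hat w)$, whose initial point $x^0$ has $s$-coordinate $\xi$ and whose final point $x^1$ has $u$-coordinate $\zeta$. It depends in a $C^1$ way on $(\xi,\zeta)$. Its distance to the segment of $\iota(\hat w)$ tends to zero uniformly when $\xi,\zeta\to0$ and $n\to\infty$.

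Write $X\approx X'$ when $e^{-3\eta n}X'\le X\le e^{3\eta n}X'$. Consider two such segments, with data $(w,\xi,\zeta)$ and $(\bar w,\bar\xi,\bar\zeta)$. If $w=\bar w$, we claim that
\begin{equation}\label{e.same}
\begin{aligned}
|x^0-\bar x^0|&\approx\max\{|\xi-\bar\xi|,\ e^{-\beta n'}|\zeta-\bar\zeta|\},\\
|x^1-\bar x^1|&\approx\max\{|\zeta-\bar\zeta|,\ e^{-\alpha n'}|\xi-\bar\xi|\}.
\end{aligned}
\end{equation}
If $w$ and $\bar w$ differ first at $i_0$ and last at $i_1$, we claim that
\begin{equation}\label{e.diff}
\begin{aligned}
|x^0-\bar x^0|&\approx\max\{|\xi-\bar\xi|,\ e^{-\beta i_0\ell}\},\\
|x^1-\bar x^1|&\approx\max\{|\zeta-\bar\zeta|,\ e^{-\alpha(n'-i_1\ell)}\}.
\end{aligned}
\end{equation}

To prove this, let $v_t$ be the difference of the two segments at time $t$, in a finite atlas of $S$. As long as both stay close to one orbit of $\Lambda$, the vector $v_t$ evolves under a small perturbation of $Dg|E$. Bounds on the exponents of all ergodic measures give uniform bounds on growth over $\Lambda$. So invariance of cones gives, for a constant $C$,
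$$
|v_t|\le Ce^{(\beta+2\eta)t}|v_0|,\qquad\text{and}\qquad|v_t|\ge C^{-1}e^{(\beta-2\eta)t}|v_0|\ \text{ if }|v_0^s|\le|v_0^u|.
$$
In the latter case also $|v^s_{n'}|\le|v^u_{n'}|$, if the segments stay close until time $n'$. In the remaining case $|v_0^s|>|v^u_0|$ we have $|v_0|=|\xi-\bar\xi|$. Taking $t=n'$ proves the first line of \eqref{e.same}. For \eqref{e.diff} take $t=i_0\ell-O(1)$. The segments are close up to this time, and $|v_t|$ is bounded below, because at time $i_0\ell$ they are near disjoint compact sets $\iota([w_{i_0}])$ and $\iota([\bar w_{i_0}])$. The second lines follow by reversing time.

\step{Step 4: writing the symbols in the boundary values.}
Let $H=H_0^{r^2}$, where $|H_0|=\lceil e^{(b+\gamma)n/r^2}\rceil$. A point $\omega\in\Omega$ has coordinates $w_{m,i}\in W$ and $h_{m,j}\in H_0$, with $m\in\Z$, $i\in F$ and $0\le j<r^2$. We give each coordinate a {\it level}:
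$$
\begin{array}{c|c|c}
&\text{future coordinates}&\text{past coordinates}\\ \hline
w_{m,i}&\lfloor j^+(i)\rfloor+mB\quad(m\ge0)&\lfloor j^-(i)\rfloor+(|m|-1)A\quad(m<0)\\
h_{m,j}&j+mB\quad(m\ge0)&j+|m|A\quad(m\le0)
\end{array}
$$
The $h_{0,j}$ count both as past and as future coordinates. Let $\cP_i$ be the finite partition of $\Omega$ according to the coordinates of level at most $i$.

A given level contains at most $\tau/(\alpha\ell)+1$ past coordinates of type $w$, since $0\le j^-<A$. It contains at most $r^2/A+1$ past coordinates of type $h$. The logarithm of the number of their joint values is thus at most
$$
\tau\Big(\frac a\alpha+(b+\gamma)\Big(\frac rA+\frac1r\Big)\Big)+O(1)=\tau\Big(\frac{a+b}{\alpha}+O(\gamma)\Big)<s(1-6\gamma)\tau .
$$
The last inequality holds because $(a+b)/\alpha<s-\delta/L$ and $\gamma$ is small. This is where the entropy hypothesis is used. We can therefore code the past coordinates of level $i$ injectively by a point $\xi_i(\omega)$ of the grid of mesh $e^{-(1-3\gamma)\tau}$ in $[0,e^{-3\gamma\tau}]^s$. In the same way we code the future coordinates of level $i$ by a point $\zeta_i(\omega)$ of the corresponding grid in $\R^u$. Put
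$$
\xi(\omega)=\sum_{i\ge0}e^{-i\tau}\xi_i(\omega),\qquad\zeta(\omega)=\sum_{i\ge0}e^{-i\tau}\zeta_i(\omega).
$$
Let $x^0(\omega)$ and $x^1(\omega)$ be the end points of the segment with data
$$
w_0=(w_{0,i})_{i\in F},\qquad\xi_*+e^{-R_0}\xi(\omega),\qquad\zeta_*+e^{-R_1}\zeta(\sigma\omega).
$$
Fix a constant sequence $\omega^*$. We normalize initial points $x^0$ and final points $x^1$ by
$$
q=e^{R_0}Z_0^{-1}\big(x^0-x^0(\omega^*)\big),\qquad v=e^{R_1}\big(x^1-x^1(\omega^*)\big).
$$
Let $Q(\omega)$ be the normalization of $x^0(\omega)$, and $P(\omega)$ that of $x^1(\sigma^{-1}\omega)$.

\medskip
{\bf Claim:} {\it $P$ and $Q$ are $(\tau,\gamma)$-layered for large $n$.}
\smallskip

For $Q$, divide the coordinates into three groups: the past ones, the $w_{0,i}$, and those with $m\ge1$. By \eqref{e.rates}, \eqref{e.same} and \eqref{e.diff}, their contributions to $|Q(\omega)-Q(\bar\omega)|$ are respectively
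$$
|\xi(\omega)-\xi(\bar\omega)|,\qquad e^{-j^+(i_0)\tau},\qquad e^{-\tilde\beta n}|\zeta(\sigma\omega)-\zeta(\sigma\bar\omega)| .
$$
The level of a coordinate in the third group exceeds its level in $\sigma\omega$ by $B$, and $|\tilde\beta n-B\tau|\le\gamma\tau/2$. Hence, if $i$ is the lowest level at which $\omega$ and $\bar\omega$ differ within a group, the contribution of that group lies between $e^{-(i+1-5\gamma/2)\tau}$ and $e^{-(i+5\gamma/2)\tau}$, up to bounded factors. The third contribution is absent from \eqref{e.diff}. This does no harm, since the levels in the third group are larger than those in the second. As $3\eta n\le\gamma\tau$, the map $Q$ is layered. The argument for $P$ is the same, with the following groups: the future coordinates, the $w_{-1,i}$, and the past coordinates of $\sigma^{-1}\omega$, whose levels are shifted by $A$. This proves the Claim.

\medskip
In normalized coordinates, the segments with word $w$ are described by a $C^1$ map on a product of unit balls,
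$$
(v^s,q^u)=\Phi_w(q^s,v^u),\qquad D\Phi_w=\begin{pmatrix}\Phi_{ss}&\Phi_{su}\\ \Phi_{us}&\Phi_{uu}\end{pmatrix}.
$$
By the estimates of Step 3, the singular values of $\Phi_{ss}$ are $\approx e^{-\tilde\alpha n}$, and those of $\Phi_{uu}$ are $\approx e^{-\tilde\beta n}$. The last $R_1/\alpha-O(1)$ iterates of a segment are spent in the linear region near the orbit of $p$. There the slopes of vectors in the unstable cone are contracted at the rate $\alpha+\beta-2\eta\ge\alpha$. So $\|\Phi_{su}\|=O(e^{-R_1})$, and likewise $\|\Phi_{us}\|=O(e^{-R_0})$. All four blocks thus have norm at most $e^{-\tau}$.

With $n$ fixed, take $I\ge\max(A,B,r^2)$; it will be increased in Step 6. For $C\in\cP_I$ choose $\omega_C\in C$, and evaluate these blocks at the segment of $\sigma^{-1}\omega_C$. By polar decomposition there is $Z_C=Z_C^s\oplus Z_C^u\in SL(s,\R)\times SL(u,\R)$ such that
\begin{equation}\label{e.conf}
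Z_C^s\,\Phi_{ss}\quad\text{and}\quad Z^u_C\,\Phi_{uu}^{-1}\quad\text{are conformal}.
\end{equation}
By \eqref{e.rates}, $\|Z_C^{\pm1}\|=O(e^{6\eta n})\le e^{\gamma'\tau}$. Let $\theta_j^t$ and $\Theta$ be given by Lemma \ref{l.route}.

\step{Step 5: the perturbation and its orbits.}
After $t_0$ iterates, the point $x^1(\omega^*)$ arrives at distance $o(1)$ from $a_1$. For $0<j<N'$, the point $b_j+D^{-t_j/\pi}a_{j+1}$ arrives after $t_j$ iterates at $a_{j+1}+D^{t_j/\pi}b_j$. Finally, $x^0(\omega^*)$ is the image under $t_{N'}$ iterates of a point at distance $o(1)$ from $b_{N'}$. These pieces become one orbit if, before each transition, we translate a neighborhood of $a_j$ by a suitable vector of size $o(1)$. We cut off these translations inside $O_j$, using divergence free fields.

At the end of the block $j$, for $1\le j\le N$, we first apply the conjugate of $\theta^1_j$ by $e^{-R_1}\mathcal L_j$, centered at the point of this orbit, and then the translation. The support and the speed of the conjugated isotopy have size $O(e^{-R_1+L\gamma n})=o(1)$. By Step 2 and Lemma \ref{l.route}, its derivative is $\Id+O(\eps(\tau))$. None of these bounds depends on $I$.

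In each $O_j$ we have now specified a volume preserving isotopy $\vartheta^t$ in the coordinate $x$. It tends to the identity in the $C^1$ topology, and its speed tends to zero. To extend it to $M$, subtract from $(x^-,x^+)$ the function of $x$ whose graph is $S$, and call the result $y$. Then $(x,y)$ is a volume preserving $C^1$ chart in which $S=\{y=0\}$. We use the map
$$(x,y)\mapsto(\vartheta^{\psi(y)}(x),y),$$
where $\psi$ is a fixed bump function equal to one near $0$. Composing $g$ with these maps gives $g_n\in\dm$. We have $g_n\to g$, and $S$ remains locally invariant. An excursion meets each $O_j$ exactly once, and the segments of Step 3 meet none of them. By \eqref{e.total}, in normalized coordinates the map $g_n^{n''}$ is $q=\Theta(v)$ for $|v|\le1$. Put $\hat n=n'+n''=n+O(1)$.

Given $\omega\in\Omega$, let $C_m\in\cP_I$ be the atom containing $\sigma^m\omega$. Consider the equations
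\begin{equation}\label{e.orbit}
\begin{aligned}
(v^s_{m+1},q_m^u)&=\Phi_{w_m}(q^s_m,v^u_{m+1}),\\
q_m-Q(\omega_{C_m})&=Z_{C_m}\big(v_m-P(\omega_{C_m})\big),
\end{aligned}
\qquad m\in\Z.
\end{equation}
Put $\eps_I=e^{-(I+1+\gamma-\gamma')\tau}$. The sequences $q_m=Q(\sigma^m\omega)$ and $v_m=P(\sigma^m\omega)$ satisfy the first equation exactly, and the second up to $O(\eps_I)$. Solve the second equation for $q_m^s$ and $v^u_m$, and substitute the first. This gives a fixed point problem in $\ell^\infty$ for $(q^s_m,v^u_m)_m$, with Lipschitz constant $O(e^{(\gamma'-1)\tau})<1/2$. So \eqref{e.orbit} has a unique solution within $O(\eps_I)$ of the approximate one, and it depends continuously on $\omega$.

Since $\gamma'<\gamma/4$, this solution lies in the region where \eqref{e.route} holds. It therefore describes an orbit of $g_n$. Let $\kappa(\omega)$ be the point with normalized coordinate $q_0$. Then $\kappa\circ\sigma=g_n^{\hat n}\circ\kappa$. As $Q$ is layered, $\kappa(\omega)$ determines $C_0$, and hence $\omega_0$. Thus $\kappa$ is injective.

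The sets $g_n^j\kappa(\Omega)$, $0\le j<\hat n$, are disjoint because $O_1$ is visited exactly once in each period. The bounds on $|F|$ and $|H|$ and items 2 and 3 hold for large $n$.

\step{Step 6: hyperbolicity and exponents.}
The atom $C_{m+1}$ determines $w_m$. It also determines $(q_m^s,v^u_{m+1})$ up to an error which tends to zero as $I\to\infty$. Since $n$ is fixed and $D\Phi_w$ is uniformly continuous, we can choose $I$ so large that the matrices in \eqref{e.conf} are conformal up to a factor $2$ along all solutions of \eqref{e.orbit}. Linearizing \eqref{e.orbit}, with $Z=Z_{C_{m+1}}$, we find that tangent vectors $\dot q_m$ satisfy
\begin{align*}
\dot q^u_{m+1}&=Z^u\Phi_{uu}^{-1}\big(\dot q^u_m-\Phi_{us}\,\dot q_m^s\big),\\
\dot q^s_{m+1}&=Z^s\Phi_{ss}\,\dot q^s_m+Z^s\Phi_{su}(Z^u)^{-1}\dot q^u_{m+1}.
\end{align*}
Both $\Phi_{us}$ and $Z^s\Phi_{su}(Z^u)^{-1}$ have norm $o(1)$. So the cone $|\dot q^s|\le|\dot q^u|$ is forward invariant. In one period all its vectors are expanded by the same factor, up to a universal constant, and this factor is $\approx e^{\tilde\beta n}$. The opposite cone has the same properties backwards in time, with a factor $\approx e^{\tilde\alpha n}$.

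Over $K'$ the bundle $TS$ is invariant and close to $E$, so by domination it is the bundle $E$ of $g_n$. By Lemma \ref{l.open} applied to $Y$, the set $K'$ is central. It is therefore hyperbolic, of the right index. Every ergodic measure on it satisfies
$$
\lambda_s-\lambda_1=O(1/n),\qquad\lambda_{s+u}-\lambda_{s+1}=O(1/n),
$$
$$
\Delta_E\ge\min(s\tilde\alpha,u\tilde\beta)-3d\eta-o(1)>c-\delta .
$$
Finally, a hyperbolic set conjugate to a subshift of finite type is locally maximal, by uniqueness of shadowing. So $K'$ is a $(c-\delta,\eta')$-good horseshoe of $g_n$ for large $n$.
\end{proof}

\section{Existence of almost embeddings}\label{s.embed}

We begin with Proposition \ref{p.inv}, for which we recall some facts from \cite{BD,D1,D2} about systems of finite entropy. Two nondecreasing sequences $(h_k)$ and $(h'_k)$ of functions on $\M(T)$ are {\it uniformly equivalent} if for all $k$ and $\eps>0$ there is $k'$ with $h'_{k'}\ge h_k-\eps$, and vice versa. Let $\mathcal F$ be a finite family of functions $X\to[0,1]$. We write $h(\mu,\mathcal F)$ for the entropy of $T\times\Id$, with respect to $\mu\times\mathrm{Leb}$, of the partition of $X\times[0,1]$ cut out by their graphs.

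The entropy structure is the uniform equivalence class of $(h(\cdot,\mathcal F_k))_k$, for any increasing sequence of finite families of continuous functions whose partitions have diameters tending to zero. This sequence has upper semicontinuous differences. For any representative $(h_k)$ with upper semicontinuous differences:
\begin{itemize}
\item[-] $h^*(T)=\lim_k\sup_\mu\big(h_\mu(T)-h_k(\mu)\big)$;
\item[-] $T$ has a symbolic extension if and only if there is a bounded function $\mathcal E$ such that every $\mathcal E-h_k$ is nonnegative and upper semicontinuous.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p.inv}]
By the Lusin--Souslin theorem, $\varphi$ is a Borel isomorphism onto a Borel set. So $\varphi_*$ preserves isomorphism types, and it is an affine bijection onto the face of the measures carried by $\varphi(X_0)$.

Let $C$ be as in the definition. If $\psi:M\to[0,1]$ is continuous, then $\psi\circ\varphi$ agrees on $C$ with a continuous function $X\to[0,1]$, by Tietze's theorem. Hence $\mu\mapsto\int\psi\,d\varphi_*\mu$ is a uniform limit of continuous functions. So $\varphi_*$ is continuous, and it is a homeomorphism onto a closed set. Conversely, since $\varphi|C$ is a homeomorphism onto a compact set, every continuous function $X\to[0,1]$ agrees on $C$ with some $\psi\circ\varphi$.

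If two families of a fixed cardinality agree outside a set of measure $\eps$, then by Fano's inequality their entropies differ by a quantity which tends to zero with $\eps$, uniformly in the measure. Moreover, any finite family of continuous functions can be taken as the first term of a sequence $(\mathcal F_k)$ as above. It follows that the entropy structure of $f$, composed with $\varphi_*$, is uniformly equivalent to that of $T$. The last assertions follow from the two facts recalled above, using $\mathcal E\circ\varphi_*$.
\end{proof}

Now let $(X,T)$ be aperiodic and zero-dimensional. By the marker lemma \cite[Lemma 7.5.4]{D2}, for every $N$ there is a clopen set that each orbit visits with gaps between $N$ and $2N$. Filling the gaps with loops at a fixed symbol shows that $X$ has a continuous equivariant map to any mixing subshift of finite type. We keep $f,E,s,u$ as in Section \ref{s.pert}. The next lemma is the inductive step.

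\begin{lemma}\label{l.step}
Let $c$ and $0<\delta<1/10$ be rational, with $\htop(T)+2\delta<c$. Let $K$ be a mixing $(c,\eta(c,\delta))$-good horseshoe, and let $\varphi:X\to K$ be continuous and equivariant. Let $\cP$ be a clopen partition of $X$, and let $\rho,\eta'>0$ be rational.

Then there are a mixing $(c-\delta,\eta')$-good horseshoe $K^+$, a continuous equivariant map $\varphi^+:X\to K^+$ and a clopen set $G\subset X$ such that:
\begin{itemize}
\item[1-] $\mu(G)\ge1-7\delta$ for all $\mu\in\M(T)$;
\item[2-] $d(\varphi(x),\varphi^+(x))\le\rho$ for $x\in G$;
\item[3-] the sets $\varphi^+(G\cap P)$, $P\in\cP$, are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
We identify horseshoes with one-step subshifts of finite type. Refining $\cP$, we may assume that it determines the symbol of $\varphi(x)$ at position $0$.

Let $K'$ be a horseshoe with a locally constant map $\Psi:K'\to\cP$. Given $x\in X$ and $y\in K'$, call a time $t$ {\it correct} if
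$$
T^tx\in\Psi(f^ty)\qquad\text{and}\qquad d(f^ty,\varphi(T^tx))<\rho/2 .
$$
Call $(x,N)$ a {\it tile} for $(K',\Psi)$ if, for some $y\in K'$, at least $(1-4\delta)N$ times in $[0,N)$ are correct. For fixed $N$ this is an open condition on $x$.

\step{Step 1: one ergodic measure.}
Let $\mu\in\M(T)$ be ergodic and let $\nu=\varphi_*\mu$. Let $-\alpha$ and $\beta$ be the means of the negative and of the positive exponents of $\nu$ along $E$. Then $s\alpha,u\beta>c$. By semicontinuity, all ergodic measures on $K$ close to $\nu$ satisfy the hypothesis on exponents in Proposition \ref{p.key}.

Let $\eps=\delta/6$. By the ergodic theorem and the Shannon--McMillan--Breiman theorem, for large $\ell$ there is a set $\mathcal G$ of $\cP$-names of length $\ell$, of total $\mu$-measure greater than $1-\delta$, with the following properties. Each name in $\mathcal G$ has measure at least $e^{-(h_\mu(T,\cP)+\eps)\ell}$. The word of $K$ that it determines has $\nu$-measure between $e^{-(h_\nu(f)+\eps)\ell}$ and $e^{-(h_\nu(f)-\eps)\ell}$, and has statistics as close to $\nu$ as we wish.

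Since $K$ is mixing, we can change boundedly many symbols at both ends of these words so that they can be concatenated freely. Let $W$ be the resulting set of words. If it has only one element, add a second such modification. Concatenation defines $\iota:W^\Z\to K$, and all invariant measures on the corresponding set $\Lambda$ are close to $\nu$. We have $a\le h_\nu(f)+2\eps$. Each $w\in W$ comes from at most $e^{b\ell}$ names, for a rational $b>0$ with $b\le h_\mu(T,\cP)-h_\nu(f)+4\eps$. Hence $a+b<c-\delta$.

For $\ell$ large, we can choose the neighborhoods $U_w$ with the following property. If the name of $x$ is in $\mathcal G$ and gives $w$, and if $y\in U_w$, then $d(f^ty,\varphi(T^tx))<\rho/2$ for $\delta\ell\le t\le(1-\delta)\ell$.

Apply Proposition \ref{p.key}. By the choice of $V$, the horseshoe $K'$ can be made disjoint from any horseshoe given in advance. Number the names above each $w$. Since $|H|\ge e^{b\ell|F|}$, an element of $H$ can store one such number for each $i\in F$. Thus a symbol of $W^F\times H$ can store any family of names from $\mathcal G$ indexed by $F$. At the point $f^{i\ell+t}\kappa(\omega)$, with $i\in F$ and $0\le t<\ell$, let $\Psi$ be the entry $t$ of the $i$-th name stored in $\omega_0$. Where this is undefined, let $\Psi$ be a fixed atom.

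For $\mu$-almost every $x$, the pair $(x,N)$ is a tile for all large $N$. To see this, consider for $0\le j<\hat n$ the intervals of length $\ell$ starting at the times $j+m\hat n+i\ell$, with $m\in\Z$ and $i\in F$. Average over $j$ and use the ergodic theorem. For some $j$, the intervals in $[0,N)$ on which the name of $x$ is in $\mathcal G$ cover at least $(1-\delta)^2N$ times. Choose $y\in K'$ with this phase and storing these names. The assertion follows, since $(1-\delta)^2(1-2\delta)>1-4\delta$ and $\ell$ is large.

\step{Step 2: countably many horseshoes.}
The last paragraph used only the inequality $\mu(\mathcal G)>1-\delta$. There are countably many possible data $(\ell,b,\mathcal G,\mathcal G\to W)$. Enumerate those which arise in Step 1.

Start with a mixing $(c-\delta,\eta')$-good horseshoe $L_0$, given by Proposition \ref{p.glue}, and a constant map $\Psi_0:L_0\to\cP$. Given $L_{j-1}$, construct $K_j'$ from the $j$-th datum, disjoint from $L_{j-1}$. By Proposition \ref{p.glue} there is a mixing $(c-\delta,\eta')$-good horseshoe $L_j\supset L_{j-1}\cup K_j'$. Extend $\Psi_{j-1}$ and the map $\Psi$ of $K_j'$ to a locally constant map $\Psi_j:L_j\to\cP$. Choose $M_j$ so large that:
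\begin{itemize}
\item[-] any two symbols of $L_j$ are joined by a path with $M_j$ steps;
\item[-] points of $L_j$ whose codes agree on $[-M_j,M_j]$ have the same image under $\Psi_j$ and are at distance less than $2^{-j-1}\rho$.
\end{itemize}

Consider the set of $x$ such that $(x,N)$ is a tile for some $K_j'$, with $N\ge10M_j/\delta$. It is open, and by Step 1 it has full measure for every $\mu\in\M(T)$. By Dini's theorem it contains a clopen set $U$ with $\mu(U)>1-\delta$ for all $\mu$. Every sufficiently long orbit segment then spends a proportion at least $1-\delta$ of its time in $U$. By compactness, we can choose the {\it type} $j$, the length $N$, the point $y$ and a set of at least $(1-4\delta)N$ correct times as locally constant functions of $x\in U$. Let $j_*$ be the largest type that occurs.

\step{Step 3: tiling the orbits.}
Use the marker lemma to cut all orbits into very long intervals. Scan each interval from left to right. At a visit to $U$ whose tile fits in the interval, place this tile and jump to its end. Otherwise move one step. The tiles are disjoint, and cover a proportion at least $1-2\delta$ of each interval.

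Start with any continuous equivariant map $\varphi^{(0)}:X\to L_0$. Obtain $\varphi^{(j)}:X\to L_j$ from $\varphi^{(j-1)}$ by changing the $L_j$-code inside each tile of type $j$, as follows. Keep the first and the last symbol. Copy the code of the point $y$ of the tile at all places at distance at least $M_j$ from both ends. Fill the two gaps with fixed connecting paths. The map $\varphi^{(j)}$ is continuous and equivariant. Put $K^+=L_{j_*}$ and $\varphi^+=\varphi^{(j_*)}$.

Let $G$ be the clopen set of those $x$ for which time $0$ is one of the chosen correct times of a tile and, for every $j$, is not within $2M_j$ of an end of a tile of type $j$. The second condition excludes at most $10M_j\le\delta N$ times for each tile of length $N$. So every orbit visits $G$ with frequency at least $1-7\delta$, which is item 1.

Let $x\in G$, with time $0$ in a tile of type $j$. By the choice of $M_j$, we have $x\in\Psi_j(\varphi^{(j)}(x))$ and $d(\varphi^{(j)}(x),\varphi(x))<\rho/2+2^{-j-1}\rho$. A later step $i>j$ does not change the $L_i$-code on $[-M_i,M_i]$. It therefore preserves the value of $\Psi_i$ and moves the point by less than $2^{-i-1}\rho$. This gives item 2. It also gives $x\in\Psi_{j_*}(\varphi^+(x))$, which implies item 3.
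\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $f\in\cR$ and $\htop(T)<h^*(f)$. By (G2) there are a bundle $E$ of the finest dominated splitting, a periodic orbit $p$, and rational numbers $c_0$ and $0<\delta_0<1/10$ with
$$\htop(T)+2\delta_0<c_0<\Delta_E(p).$$
The orbit $p$ is hyperbolic: this is automatic if $d=2$, and it is a generic property if $d\ge3$ \cite{R}, which we include in $\cR_0$. Let $s$ and $u$ be the numbers of its negative and positive exponents along $E$. Put $\delta_k=2^{-k}\delta_0$, $c_{k+1}=c_k-\delta_k$ and $\eta_k=\eta(c_k,\delta_k)$. Then $\htop(T)+2\delta_k<c_k$ for all $k$. Fix clopen partitions $\cP_k$ of $X$ with diameters tending to zero.

Proposition \ref{p.glue} gives a mixing $(c_0,\eta_0)$-good horseshoe $K_0$. Take any continuous equivariant map $\varphi_0:X\to K_0$. Applying Lemma \ref{l.step} repeatedly gives mixing $(c_k,\eta_k)$-good horseshoes $K_k$, maps $\varphi_k:X\to K_k$ and clopen sets $G_k$, for $k\ge1$. We have $\mu(G_k)\ge1-7\delta_{k-1}$ for all $\mu$. The compact sets $\varphi_k(G_k\cap P)$, $P\in\cP_k$, are at mutual distance at least some $\eps_k\in(0,1)$. Choosing $\rho$ at each step, we may also arrange that
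$$
d(\varphi_k,\varphi_{k+1})\le2^{-k-2}\min(\eps_1,\dots,\eps_k)\quad\text{on }G_{k+1},\qquad k\ge1.
$$

On the compact set $C_k=\bigcap_{i\ge k}G_i$, the maps $\varphi_i$ converge uniformly to a continuous map $\varphi$, and $d(\varphi,\varphi_k)\le\eps_k/4$. Two distinct points of $\bigcup_kC_k$ lie in $C_k$ and in different atoms of $\cP_k$ for large $k$. So their images under $\varphi$ are distinct. Thus $\varphi$ is injective and equivariant on the invariant Borel set $X_0=\bigcap_{n\in\Z}T^{-n}\bigcup_kC_k$. The compact sets
$$\bigcap_{n\in\Z}T^{-n}C_{k+|n|}\subset X_0\cap C_k$$
have measure $1-O(2^{-k})$, uniformly on $\M(T)$. Hence $\varphi$ is an almost embedding.

For optimality, let $t>h^*(f)$ and let $\Sigma$ be a subshift of entropy $t$. Let $X$ be the product of an odometer with the one-point compactification of $\Sigma\times\N$. This system is aperiodic and zero-dimensional. Its topological entropy and its tail entropy both equal $t$, since the copies of $\Sigma$ shrink to a fixed point. By Proposition \ref{p.inv} it does not almost embed in $f$.
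\end{proof}

\begin{proof}[Proof of Corollary \ref{c.face}]
By the realization theorem of Downarowicz and Serafin \cite{DS} (see also \cite{BM}), the sequence $(h_k)$ is, up to an affine homeomorphism, the entropy structure of a minimal Cantor system. Its topological entropy is $\sup_k\sup h_k<h^*(f)$. Apply Theorem \ref{t.main} and Proposition \ref{p.inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dich}]
If $f$ is partially hyperbolic, then $h^*(f)=0$ by (G2), and $f$ has a principal symbolic extension by \cite{BFF}. Otherwise $h^*(f)>0$. If $n>\htop(T)/h^*(f)$, the tower of constant height $n$ over $T$ has entropy less than $h^*(f)$, so it almost embeds in $f$. Restricting to the base gives an almost embedding of $T$ in $f^n$. Finally, by \cite{BD,DS} there are minimal Cantor systems of arbitrarily small entropy with no symbolic extension. One of them almost embeds in $f$, so $f$ has no symbolic extension by Proposition \ref{p.inv}.
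\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} F. Abdenur and S. Crovisier, {\it Transitivity and topological mixing for $C^1$ diffeomorphisms}, in: Essays in Mathematics and its Applications, Springer, 2012. arXiv:1111.4206.

\bibitem{AACS} A. Arbieto, A. Armijo, T. Catalan and L. Senos, {\it Symbolic extensions and dominated splittings for generic $C^1$-diffeomorphisms}, Math. Z. 275 (2013). arXiv:1208.3489.

\bibitem{Be} V. E. Bene\v{s}, {\it Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem{Ben} C. H. Bennett, {\it Logical reversibility of computation}, IBM J. Res. Develop. 17 (1973).

\bibitem{BV} J. Bochi and M. Viana, {\it The Lyapunov exponents of generic volume-preserving and symplectic maps}, Ann. of Math. 161 (2005).

\bibitem{BC1} C. Bonatti and S. Crovisier, {\it R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004).

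\bibitem{BC2} C. Bonatti and S. Crovisier, {\it Center manifolds for partially hyperbolic sets without strong unstable connections}, J. Inst. Math. Jussieu 15 (2016). arXiv:1401.2452.

\bibitem{BDP} C. Bonatti, L. J. D\'iaz and E. Pujals, {\it A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003).

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, {\it Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{BD} M. Boyle and T. Downarowicz, {\it The entropy theory of symbolic extensions}, Invent. Math. 156 (2004).

\bibitem{BFF} M. Boyle, D. Fiebig and U. Fiebig, {\it Residual entropy, conditional entropy and subshift covers}, Forum Math. 14 (2002).

\bibitem{Bu} D. Burguet, {\it Topological and almost Borel universality for systems with the weak specification property}, arXiv:1901.00666.

\bibitem{BM} D. Burguet and K. McGoff, {\it Orders of accumulation of entropy}, Fund. Math. 216 (2012). arXiv:0911.4083.

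\bibitem{BCF1} J. Buzzi, S. Crovisier and T. Fisher, {\it The entropy of $C^1$-diffeomorphisms without a dominated splitting}, Trans. Amer. Math. Soc. 370 (2018). arXiv:1606.01765.

\bibitem{BCF2} J. Buzzi, S. Crovisier and T. Fisher, {\it Local perturbations of conservative $C^1$ diffeomorphisms}, Nonlinearity 30 (2017). arXiv:1612.06914.

\bibitem{C} T. Catalan, {\it A $C^1$ generic condition for existence of symbolic extensions of volume preserving diffeomorphisms}, arXiv:1109.3080.

\bibitem{CT} T. Catalan and A. Tahzibi, {\it A lower bound for topological entropy of generic non-Anosov symplectic diffeomorphisms}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem{CM} N. Chandgotia and T. Meyerovitch, {\it Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond}, arXiv:1903.05716.

\bibitem{D1} T. Downarowicz, {\it Entropy structure}, J. Anal. Math. 96 (2005).

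\bibitem{D2} T. Downarowicz, {\it Entropy in Dynamical Systems}, Cambridge University Press, 2011.

\bibitem{DN} T. Downarowicz and S. Newhouse, {\it Symbolic extensions and smooth dynamical systems}, Invent. Math. 160 (2005).

\bibitem{DS} T. Downarowicz and J. Serafin, {\it Possible entropy functions}, Israel J. Math. 135 (2003).

\bibitem{GTS} S. Gonchenko, D. Turaev and L. Shilnikov, {\it Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007).

\bibitem{K} W. Krieger, {\it On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem{LY} C. Luo and D. Yang, {\it Symbolic extension of $C^{1,\alpha}$ maps in arbitrary dimensions}, arXiv:2608.05701.

\bibitem{N} S. Newhouse, {\it Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces}, Ast\'erisque 51 (1978).

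\bibitem{QS} A. Quas and T. Soo, {\it Ergodic universality of some topological dynamical systems}, Trans. Amer. Math. Soc. 368 (2016). arXiv:1208.3501.

\bibitem{R} C. Robinson, {\it Generic properties of conservative systems I, II}, Amer. J. Math. 92 (1970).

\end{thebibliography}

\end{document}
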